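\documentclass[10pt, a4paper, leqno]{article}
\usepackage[british]{babel}
\usepackage{enumerate, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hpar}{H_{\mathrm{par}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm}\hfill$\Box$\smallskip}
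\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The weights in which parabolic cohomology\\
over a finite field is a faithful Hecke module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime not dividing $N\ge5$. We prove that the weight~$k$ parabolic
cohomology of $\Gamma_1(N)$ over $\FF_p$ is faithful for the Hecke algebra of
Katz cusp forms if and only if $k-2=n_0+n_1p$ with $0\le n_1\le n_0\le p-1-n_1$.
This settles a question of Wiese. At ordinary maximal ideals faithfulness holds
in every weight. At a non-ordinary, non-Eisenstein maximal ideal, for odd~$p$,
it holds exactly up to an explicit weight determined by the Galois
representation at~$p$.

MSC Classif.: 11F25 (primary), 11F33, 11F67, 11F80 (secondary).
\end{abstract}

\section{Introduction}

Fix a prime $p$ and an integer $N\ge5$ prime to~$p$. Over the complex numbers,
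the theorem of Eichler and Shimura identifies the parabolic cohomology of
$\Gamma_1(N)$ in weight $k\ge2$ with two copies of the space of cusp forms. So a
Hecke operator vanishes on one of these spaces precisely when it vanishes on the
other. Let $\TT_k$ be the Hecke algebra of the Katz cusp forms
$S_k(\Gamma_1(N),\FF_p)$. Question~(a) of Wiese's article \cite{W} asks for the
analogue in characteristic~$p$:
\begin{center}
Does $\TT_k$ act faithfully on $\Hpar^1(\Gamma_1(N),\FF_p[X,Y]_{k-2})$?
\end{center}

Edixhoven proved that it does for $k<p$ and for $k=p=2$ (\cite{E2},
Theorem~5.2). The main result of \cite{W}, Corollary~6.9, is faithfulness at
ordinary maximal ideals for $k\le p+1$. Other local cases come from multiplicity
one theorems: see \cite{E1}, Theorem~9.2, and the survey in \cite{KW} for
$k\le p+1$, and \cite{EPW} for ordinary $p$-distinguished ideals. Under
Taylor--Wiles and genericity hypotheses, multiplicity one is also known for
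lattices in tame types (\cite{EGS}) and at full level~$p$ (\cite{HW},
\cite{LMS}). In the other direction, the cohomology modulo~$p$ in all weights is
controlled by a single modular curve, whereas $\TT_k$ grows with~$k$ (see
\cite{CE} and \cite{J}). So one expects failure for large~$k$.
\smallskip

We answer the question for all $p$, $N$ and $k$ (Theorem~\ref{main}).
{\em The action is faithful if and only if}
\begin{equation}\label{digits}
k-2=n_0+n_1p\quad\text{with integers}\quad 0\le n_1\le n_0\le p-1-n_1.
\end{equation}
The answer is thus independent of~$N$. For odd $p$ there are $(p+1)^2/4$ such
weights. They include all $k\le p+1$ but not $p+2$, and the largest is
$(p^2+3)/2$. For $p=5$ they are $2,3,4,5,6,8,9,10,14$.
\smallskip

We also treat the local factors of $\TT_k$ individually. At ordinary maximal
ideals the action is faithful in every weight (Corollary~\ref{ordinary}). For odd
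$p$ and a non-ordinary maximal ideal with irreducible Galois
representation~$\rho$, it is faithful {\em if and only if} $k\le\kappa(\rho)$.
The bound $\kappa(\rho)\le2p^2$ depends only on $\rho$ at~$p$ and is listed in
Theorem~\ref{local}. For example, $\kappa(\rho)=p^2+1$ if $\rho$ comes from a
non-ordinary form of weight at most~$p$. No genericity, minimality or
Taylor--Wiles hypothesis is needed. For weights outside (\ref{digits}) we do not
decide which individual non-ordinary Eisenstein factors act faithfully.
\smallskip

As in \cite{E2} and \cite{W}, we pass from cohomology to modular forms through
the cotangent space of a N\'eron model. This idea goes back to Mazur and Ribet
(cf.\ \cite{ARS}). The main new step is Theorem~\ref{cuspidal}, which carries it
out at full level~$p$ for cuspidal representations of $\GL_2(\FF_p)$, Eisenstein
ideals included. We combine it with the filtration of symmetric powers used by
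Ash and Stevens (\cite{AS}) and with Katz's results on the derivation $\theta$
(\cite{Katz}).

\subsection{Notation}

Put $\Gamma=\Gamma_1(N)$ and $\mu=[\SL_2(\ZZ):\Gamma]/24$. The group $\Gamma$ is
free of rank $2\mu+1$. It has $c\ge4$ cusps, all regular and of width
dividing~$N$.

Faithfulness is unaffected by extension of scalars, so we work over a
sufficiently large finite field $\FF$ of characteristic~$p$. Let $R$ be its ring
of Witt vectors, $\zeta$ a primitive $p$-th root of unity, $\cO=R[\zeta]$,
$\pi=\zeta-1$ and $K=\cO[1/p]$. We write $S_k=S_k(\Gamma,\FF)$.

Let $M$ be the multiplicative monoid of $2\times2$-matrices over~$\FF_p$ and
$G=\GL_2(\FF_p)$. Let $U\le G$ be generated by $u=\mat1101$. By $G$-modules and
$M$-modules we mean finite dimensional ones over~$\FF$, and
$V[b]=V\otimes\det^b$. For a ring $A$, the module $V_r(A)=A[X,Y]_r$ has the
action $(gf)(X,Y)=f((X,Y)g)$. We put $V_r=V_r(\FF)$, which is zero for $r<0$.
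Throughout, $k=r+2$. References to \cite{W} use the numbering of the arXiv
version.

\section{Parabolic group cohomology}

This section contains an exactness property of parabolic cohomology and the
facts on coefficient modules that we need.

\subsection*{Injections, surjections and lattices}

For a $\Gamma$-module $V$ let $H^i_\partial(V)=\bigoplus_xH^i(D_x,V)$, where
$D_x$ runs through the stabilisers of representatives of the cusps. Each $D_x$
is infinite cyclic and maps onto a conjugate of~$U$. We abbreviate
$H(V)=\Hpar^1(\Gamma,V)$. By \cite{W}, Proposition~2.2, there is an exact sequence
\begin{equation}\label{parseq}
0\to H(V)\to H^1(\Gamma,V)\to H^1_\partial(V)\to V_\Gamma\to0.
\end{equation}

\begin{lem}\label{congr}
Let $V$ be a $G$-module and $n\ge1$. A class in $H(V)$ which vanishes on
$\Gamma\cap\Gamma(p^n)$ is zero.
\end{lem}

\pf
The class comes from a cocycle $z$ on $\SL_2(\ZZ/p^n\ZZ)$. As it is parabolic, we
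may assume $z(u)=0$. On the kernel of reduction modulo~$p$, the cocycle is a
conjugation equivariant homomorphism killing~$u^p$. The conjugates of $\mat0100$
span $\mathfrak{sl}_2(\FF_p)$, so those of $u^{p^i}$ generate the $i$-th step of
the congruence filtration. Hence $z$ vanishes on the kernel and comes from
$\SL_2(\FF_p)$. There it vanishes on the Sylow subgroup~$U$, so its class is zero.
\qed

\begin{prop}\label{surj}
\begin{enumerate}[(a)]
\item The functor $H$ preserves injections and surjections of $G$-modules.
\item Let $L$ be $V_r(R)$ or an $R[G]$-lattice, and $\Lbar=L/pL$. Then $H(L)$ is
torsion-free and $H(L)\to H(\Lbar)$ is surjective.
\end{enumerate}
\end{prop}

\pf
Let $V$ be a $G$-module and $V'$ a finite $R[\SL_2(\ZZ/p^n\ZZ)]$-module. If
$V\subseteq V'$, a class in the kernel of $H(V)\to H(V')$ has the form
$g\mapsto(g-1)x$ with $x\in V'$. It is zero by Lemma~\ref{congr}. Parabolic
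cohomology is the image of compactly supported cohomology, so by Poincar\'e
duality $H$ commutes with Pontryagin duals. Hence a surjection $V'\to V$ induces
a surjection $H(V')\to H(V)$. This proves~(a). Taking $V'=L/p^nL$ and passing to
the limit gives the surjectivity in~(b).

A $p$-torsion class in $H(L)$ has the form $g\mapsto(g-1)x/p$ with $x\in L$ and
$\bar x\in\Lbar^\Gamma$. For an $R[G]$-lattice it comes from $\SL_2(\FF_p)$ and
vanishes on~$U$, so it is zero. For $L=V_r(R)$, its vanishing at the cusp $\infty$
gives $\bar x\in\FF X^r$. Thus $\bar x=0$ or $r=0$, and again the class is zero.
\qed

For $0\le r\le p-1$ one has $H(V_r(R))\otimes\FF=H(V_r)$ by \cite{W},
Proposition~2.6(c). The value $r=p$, also allowed there, has to be excluded:
for $p=2$ and $N=5$ we have $\dim S_4=1$, but $H(V_2)=H^1(X_1(10),\FF)=0$.

\subsection*{Representations of $\GL_2(\FF_p)$}

For the following standard facts see \cite{AS}, \cite{D} and \cite{Gl}. The simple
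$G$-modules are the $V_n[b]$ with $0\le n\le p-1$ and $b$ modulo $p-1$. We call
$(b,b+n+1)\in(\ZZ/(p-1)\ZZ)^2$ the {\em label} of $V_n[b]$. It determines the
module, except that $V_0[b]$ shares its label with the {\em Steinberg module}
$V_{p-1}[b]$. Steinberg modules are projective.

Let $I_a$ be the $M$-module of functions $\FF_p^2\to\FF$ which vanish at $0$ and
are homogeneous of degree~$a$ under $\FF_p^*$. It depends only on $a$ modulo
$p-1$. For $1\le a\le p-1$ there is an exact sequence of $M$-modules
\begin{equation}\label{ps}
0\to V_a\to I_a\to V'_a\to0,\qquad V'_a:=V_{p-1-a}[a].
\end{equation}
As a sequence of $G$-modules it is non-split if $a\le p-2$. If $a=p-1$, it is
split by the functions which are constant away from~$0$.

The irreducible representations of $G$ in characteristic zero are defined over
$R[1/p]$. They are of four kinds.
\begin{itemize}
\itemsep=0pt
\item Characters of the determinant reduce to the $V_0[b]$.
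\item Twists of the Steinberg representation $\St$ reduce to the $V_{p-1}[b]$.
\item The reduction of a principal series has the two constituents of some
$I_a[b]$ with $1\le a\le p-2$.
\item A cuspidal representation has dimension $p-1$ and no $U$-invariants. The
constituents of its reduction are the non-Steinberg modules with labels
$(\alpha,\beta)$ and $(\beta,\alpha)$, for some $\alpha,\beta$. There is only one
if $\alpha=\beta$.
\end{itemize}
A simple non-Steinberg module $\sigma$ occurs in exactly two of these reductions,
once in each. Its projective cover $P(\sigma)$ is the reduction of a lattice in
the sum of those two representations.

\subsection*{The module $V_r$}

Let $\Phi=X^pY-XY^p$ and $r_i=r-i(p+1)$. The $M$-submodules
$V_r^{(i)}=\Phi^iV_{r_i}\cong V_{r_i}[i]$ filter~$V_r$. We call
$Q_i=V_r^{(i)}/V_r^{(i+1)}$ the $i$-th {\em layer}. Evaluation on $\FF_p^2$ gives
$$Q_i\cong I_{r-2i}[i]\ \text{ if }r_i\ge p,\qquad
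Q_i\cong V_{r_i}[i]\ \text{ if }r_i\le p-1.$$
By (\ref{ps}), the layer $Q_i$ therefore has
\begin{equation}\label{labels}
\begin{array}{l}
\text{a {\em lower} constituent with label }(i,\,r+1-i),\text{ if }r_i\ge0,\\
\text{an {\em upper} constituent with label }(r-i,\,i+1),\text{ if }r_i\ge p.
\end{array}
\end{equation}
An upper constituent is never Steinberg, and a lower one is one-dimensional only
if $r_i=0$. Singular matrices kill all constituents but the lower one of~$Q_0$.

The next two lemmas are variants of results in \cite{Gl} and \cite{BG}. Let $s(r)$
be the sum of the digits of $r$ in base~$p$. Let $Z_r\subseteq V_r$ be the
$M$-submodule spanned by the $r$-th powers of linear forms over~$\FF_p$.

\begin{lem}\label{powers}
Let $r\ge1$ and $r\equiv a\pmod{p-1}$ with $1\le a\le p-1$. If $s(r)<p$, then
$s(r)=a$ and $Z_r$ maps isomorphically to $V_a\subseteq I_a$. Otherwise
$\dim Z_r=p+1$.
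\end{lem}

\pf
The image of $Z_r$ in $I_a$ is $V_a$. The space $Z_r$ is spanned by $X^r$, $Y^r$
and the sums $\sum\binom rjX^jY^{r-j}$ over $0<j<r$ with $j$ in a given class
modulo $p-1$. By Lucas's theorem such a sum is non-zero exactly when the class
contains one of $1,\dots,s(r)-1$. So $\dim Z_r=1+\min(s(r),p)$.
\qed

\begin{lem}\label{nonsplit}
Let $2\le a\le p-1$ and $r=a+j(p-1)$ with $1\le j\le a$.
\begin{enumerate}[(a)]
\item If $j<a$, every $G$-submodule of $V_r/V_r^{(2)}$ which maps onto $V'_a$
contains the lower constituent $V_{a-2}[1]$ of~$Q_1$.
\item If $j=a$, that is $r=pa$, then $Q_1$ is a direct summand of the $G$-module
$V_r/V_r^{(2)}$.
\end{enumerate}
\end{lem}

\pf
Note that $X^2$ divides $\Phi^2$, and that for $f\in V_r$
\begin{equation}\label{jet}
(u-1)f\equiv r\,f(0,1)\,XY^{r-1}\pmod{X^2}.
\end{equation}

(a) The socle of $Q_1$ is $V_{a-2}[1]$. A submodule not containing it embeds
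in~$I_a$. If it maps onto $V'_a$, its image is $I_a$ or, for $a=p-1$, possibly the
line of constants. In either case it contains a $u$-invariant $f$ with
$f(0,1)\ne0$. This contradicts (\ref{jet}), since $r\equiv a-j\not\equiv0\pmod p$.

(b) If $a=2$, then $Q_1$ is Steinberg. If $a\ge3$, then $r\ge2p+1$. Let $B$ be the
upper triangular subgroup of~$G$. The natural map
$V_r\to\Ind_B^G(V_r/X^2V_{r-2})$ has kernel $V_r^{(2)}$, so it is onto by
dimensions. By (\ref{jet}), the $B$-module $V_r/X^2V_{r-2}$ is the direct sum of
the lines spanned by $Y^r$ and $XY^{r-1}$. The second line induces to~$Q_1$.
\qed

\section{Hecke action}

In this section we turn faithfulness into an equality of dimensions. We then
describe the cohomology at a given system of eigenvalues and the image of~$T_p$.

\subsection*{Systems of eigenvalues}

Let $\cH$ be the polynomial ring over $R$ in the $T_l$ for all primes~$l$ and the
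$T_{l,l}$ for $l\nmid Np$. In weight $k$ the latter act as
$l^{k-2}\langle l\rangle$. Let $\cH'$ be the subring obtained by omitting~$T_p$.
As in \cite{W}, Section~3, $\cH$ acts on the cohomology of $M$-modules and $\cH'$
on that of $G$-modules. If singular matrices kill~$V$, then $T_p$ kills its
cohomology, including $H^i_\partial(V)$.

For a Hecke module $E$ let $\TT(E)$ and $\TT'(E)$ be the images of $\cH$ and
$\cH'$ in $\End(E)$. Over $\FF$ we denote their dimensions by $t(E)$ and $t'(E)$.
For a coefficient module $V$ we put
$$t(V)=t(H(V)),\quad t'(V)=t'(H(V)),\quad
h(V)=\tfrac12\big(\dim H^1(\Gamma,V)-\dim H^0(\Gamma,V)\big).$$

A {\em system} is a maximal ideal $\fn$ of $\cH'$ occurring in $H^i(\Gamma,V)$ or
$H^i_\partial(V)$ for some $G$-module~$V$. There are finitely many, and we take
$\FF$ to contain their residue fields. Replacing $V$ by $V[b]$ multiplies $T_l$ by
$l^b$ and changes $\fn$ into a system~$\fn[b]$. Given $\fn$, we always write
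$\fm=(\fn,T_p)$ for the non-ordinary maximal ideal of $\cH$ above it. A subscript
$\fn$ or $\fm$ means that all Hecke modules involved are localised there. For a
set $\Sigma$ of systems, a subscript $\Sigma$ means the sum over $\fn\in\Sigma$.
The function $h$ and its local versions are additive in exact sequences. On the
reduction of a lattice they can be computed in characteristic zero.

Each system has a semi-simple Galois representation $\rho_\fn$, and is called
{\em Eisenstein} if $\rho_\fn$ is reducible. The systems in $H^0$ and in
$H^i_\partial$ are Eisenstein. So at a non-Eisenstein system $H(\cdot)_\fn$ is
exact and has dimension $2h(\cdot)_\fn$.

The {\em type} of $\fn$ is the semi-simplification of $\rho_\fn$ restricted to
inertia at~$p$. Let $\omega$ and $\omega_2$ be fundamental characters of niveau
one and two. We write $\{\alpha,\beta\}$ for the type
$\omega^\alpha\oplus\omega^\beta$. In characteristic zero the non-cuspidal
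eigenvalues of weight $k$ have the form $\chi_1(l)+\chi_2(l)l^{k-1}$ for all
$l\nmid N$. They are ordinary and of type $\{0,k-1\}$. Hence the Eichler--Shimura
isomorphism gives
\begin{equation}\label{euler}
h(V_r)_\fm=\dim(S_k)_\fm.
\end{equation}
The same holds with $\fn$ in place of $\fm$, unless $\fn$ is Eisenstein of type
$\{0,k-1\}$.

We use the theorems of Deligne and Fontaine (\cite{E1}, Theorems 2.5 and~2.6). For
an eigenform of weight $2\le k\le p+1$, the representation on inertia is
$\mat{\omega^{k-1}}*01$ if $a_p\ne0$, and
$\omega_2^{k-1}\oplus\omega_2^{p(k-1)}$ if $a_p=0$. So a system of type $\ft$
occurs in the cohomology of a simple module only if that module lies in the
following set~$\cW_\ft$.
\begin{itemize}
\itemsep=0pt
\item For $\ft=\{\alpha,\beta\}$ it consists of the modules with label
$(\alpha,\beta)$ or $(\beta,\alpha)$.
\item For $\ft=\omega^b\otimes(\omega_2^{a+1}\oplus\omega_2^{p(a+1)})$ with
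$0\le a\le p-1$ it consists of the two constituents of $I_a[b]$.
\end{itemize}
A system occurring in $S_1$ is ordinary in weight $p$ (\cite{W},
Proposition~8.4), so it has type $\{0,0\}$.

\subsection*{Katz modular forms}

For $k\ge2$ the algebra $\TT(S_k)$ is the reduction of $\TT(H(V_r(R)))$, and it is
dual to $S_k$ under $(T,f)\mapsto a_1(Tf)$ (\cite{W}, Corollary~6.2 and
Proposition~6.3). Proposition~\ref{surj}(b) thus gives the following.

\begin{cor}\label{module}
For every $k\ge2$ the space $H(V_r)$ is a $\TT(S_k)$-module. We have
$t(V_r)\le\dim S_k$, with equality if and only if the module is faithful. The
same holds after localisation.
\end{cor}

By Riemann--Roch, $\dim S_k=(k-1)\mu-c/2$ for $k\ge3$, and $\dim S_2=\mu-c/2+1$.
The Hasse invariant embeds $S_k$ in $S_{k+p-1}$, as Hecke modules if $k\ge2$.

We recall Katz's theorem on $\theta=q\,d/dq$ (\cite{Katz}). This operator raises
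the filtration $w(f)$ by at most $p+1$, with equality if $p\nmid w(f)$. Its kernel
on $S_k$ consists of the $g(q^p)$ with $g\in S_{k'}$, where
$$k'\text{ is the largest integer with }\ k'\equiv k\pmod{p-1}\ \text{ and }\ pk'\le k.$$
This kernel is the orthogonal complement of $\TT'(S_k)$, a fact also used in
\cite{E2}, \cite{W} and \cite{Bao}. Therefore
\begin{equation}\label{anaemic}
t'(S_k)_\fn=\dim(S_k)_\fn-\dim(S_{k'})_\fn.
\end{equation}

\subsection*{Decomposition of the cohomology}

\begin{prop}\label{pieces}
Let $\Sigma$ be a set of systems of the same type~$\ft$. Let
$\cW\subseteq\cW_\ft$ contain every simple module in whose cohomology (for
$\Gamma$ or the boundary) a member of $\Sigma$ occurs. Choose an idempotent $e$
with $\FF[G]e\cong\bigoplus_{\sigma\in\cW}P(\sigma)$ and put $A=e\FF[G]e$. For
every $G$-module $V$ there is an isomorphism of $A$-modules
$eV\cong\bigoplus_\nu eY_\nu$, where each $eY_\nu$ is uniserial of length at
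most~$3$ and each $Y_\nu$ is
\begin{enumerate}[(1)]
\itemsep=0pt
\item a module $\sigma$ or $P(\sigma)$ with $\sigma\in\cW$, or
\item the reduction of a lattice in a principal series or a cuspidal
representation, with two constituents, both in~$\cW$.
\end{enumerate}
Moreover, $H(V)_\Sigma\cong\bigoplus H(Y_\nu)_\Sigma$ as $\cH'$-modules, and
$h(V)_\Sigma=\sum h(Y_\nu)_\Sigma$.
\end{prop}

\pf
The functor $V\mapsto eV$ is exact and kills exactly the simple modules
outside~$\cW$. Let $\sigma\in\cW$ be non-Steinberg. The constituents of
$P(\sigma)$ are $\sigma$ twice, at most one other from a principal series, and at
most one other from a cuspidal representation. Of these two others, the former is
not in $\cW_\ft$ if $\ft$ has niveau one, and the latter is not if $\ft$ has niveau
two. So $eP(\sigma)$ has length at most~$3$. As its top and socle are simple, it is
uniserial. Hence the symmetric algebra $A$ is a Nakayama algebra, and every
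$A$-module is a direct sum of quotients of the $eP(\sigma)$. A proper quotient of
length~$2$ has two distinct constituents. These belong to one representation $\tau$
in characteristic zero, and the quotient is $e\Lbar$, where $L$ is the image in
$\tau$ of the lattice lifting $P(\sigma)$.

The kernel and cokernel of $\FF[G]e\otimes_AeV\to V$ are killed by~$e$. So this map
induces isomorphisms on $H^i(\Gamma,\cdot)_\Sigma$ and $H^i_\partial(\cdot)_\Sigma$,
hence on $H(\cdot)_\Sigma$. All these groups thus depend only on~$eV$.
\qed

\subsection*{The image of $T_p$}

For a Hecke module $E$ we have $T_p\TT(E)\cong\TT(T_pE)$. If $E'$ is a subquotient
of $E$ killed by~$T_p$, then $\TT'(E')$ is a quotient of $\TT(E)/(T_p)$. Hence
\begin{equation}\label{tp}
t(E)\ge t(T_pE)+t'(E').
\end{equation}

\begin{prop}\label{image}
Let $\fn$ be non-Eisenstein, $1\le a\le p-1$, and $r\ge p$ with
$r\equiv a\pmod{p-1}$.
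\begin{enumerate}[(a)]
\itemsep=0pt
\item $T_pH(I_a)_\fn=H(V_a)_\fn$.
\item The $\cH$-module $T_pH(V_r)_\fn$ is isomorphic to $H(V_a)_\fn$ if $s(r)<p$,
and to $H(I_a)_\fn$ if $s(r)\ge p$.
\end{enumerate}
\end{prop}

\pf
Let $V$ be $V_r$ or $I_a$. The operator $T_p$ consists of restriction to
$\Gamma\cap\Gamma_0(p)$, conjugation by $\mat100p$ together with the map
$f\mapsto f(0,1)Y^r$ on coefficients, and corestriction from
$\Gamma\cap\Gamma^0(p)$. Let $I^*$ be induced from the line $\FF Y^r$, a module for
the lower triangular subgroup of~$G$. By Shapiro's lemma $T_p$ is a composite
$$H^1(\Gamma,V)\to H^1(\Gamma,I_a)\xrightarrow{\ \sim\ }H^1(\Gamma,I^*)\to H^1(\Gamma,V).$$
The outer maps come from the natural maps $V\to I_a$ and $I^*\to V$. The first of
these is onto. The second has image $Z_r$ for $V=V_r$ and $V_a$ for $V=I_a$. As
$H^1(\Gamma,\cdot)$ is right exact, we get (a) and $T_pH(V_r)_\fn=H(Z_r)_\fn$.

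Now use Lemma~\ref{powers}. If $s(r)<p$, then $Z_r\cong V_a$. Otherwise
$Z_r\cong I^*$, so the last arrow is injective at~$\fn$. Then $T_p$ has the same
kernel as $H(V_r)_\fn\to H(I_a)_\fn$.
\qed

\section{Modular forms of weight $2$ and Jacobians}

Let $C$ be either $X_1(Np)$ or the modular curve of level $\Gamma_1(N)$ and full
level~$p$. Over $\cO$ it has a regular proper model with reduced special fibre,
whose components are Igusa curves (\cite{KM}, Chapter~13). Let $\Lambda$ be the
module of global sections of the dualising sheaf. It is a lattice in
$H^0(C_K,\Omega^1)$. By \cite{BLR}, Theorem~9.5.4, it is the cotangent space of the
N\'eron model of the Jacobian~$J$ of~$C$. So it is stable under the ring $\End(J)$
of endomorphisms defined over $\QQ(\zeta_{Np})$.

\begin{lem}\label{neron}
If $\phi\in\End(J)\otimes R$ kills $H^1(C(\CC),\FF)$, then
$\phi\Lambda\subseteq p\Lambda$.
\end{lem}

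\pf
An endomorphism killing $J[p]$ is divisible by~$p$. So $\End(J)\otimes\FF$ acts
faithfully on $H^1(C(\CC),\FF)$, and $\phi\in p\,\End(J)\otimes R$.
\qed

\subsection*{Level $Np$}

A Gauss sum removes the ordinariness assumption from the argument of \cite{W}.

\begin{prop}\label{small}
For $2\le k\le p+1$ the $\TT(S_k)$-module $H(V_r)$ is faithful.
\end{prop}

\pf
For $k=2$ apply the argument of Lemma~\ref{neron} to $X_1(N)$, whose Jacobian
modulo $p$ has cotangent space~$S_2$. Now let $1\le r\le p-1$ and $C=X_1(Np)$. Let
$\chi$ be the Teichm\"uller lift of $d\mapsto d^r$, and $\Lambda(\chi)$ the direct
summand on which the diamond operators at $p$ act through~$\chi$. We use two known
facts.
\begin{itemize}
\itemsep=0pt
\item The $\chi$-part of $H^1(C(\CC),\FF)$ is $H(I_r)$, with $U_p$ corresponding to
$T_p$ (\cite{W}, Proposition~4.2).
\item Reduction of $q$-expansions modulo $\pi$ is a surjection of Hecke modules
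$\Lambda(\chi)\to S_k$ (Serre; \cite{Gr}, Propositions 8.13 and~8.18).
\end{itemize}
The second map is restriction to the Igusa component through $\infty$. By the
residue theorem it reaches all differentials of character $\chi$ with at most
simple poles at the supersingular points, and these form~$S_k$. This includes $p=2$.

Choose integers $y,z$ with $py+Nz=1$. The Atkin--Lehner matrix
$W=\mat p{-1}{Npz}{py}$ defines an automorphism of $C$ and so preserves~$\Lambda$.
We claim that for $f\in\Lambda(\chi)$
\begin{equation}\label{gauss}
a_1\big((U_pf)|W\big)=\mathfrak g\,a_1(f),\qquad
\mathfrak g=\sum_{s\in\FF_p^*}\chi(-s)\zeta^s.
\end{equation}
Write $U_pf=\sum_{b=-1}^{p-2}f|\mat1b0p$. For $b\ne-1$ choose $s$ with
$(1+b)s\equiv-1\pmod p$. Then $\mat1b0pW=\gamma\mat ps0p$, where
$\gamma\in\Gamma_0(Np)$ has lower right entry $py-Nzs$. This entry is $1$ modulo
$N$ and $-s$ modulo~$p$, so the term contributes $\chi(-s)\zeta^sa_1(f)$. For
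$b=-1$ we have $\mat1b0pW=\gamma\mat{p^2}001$ with
$\gamma=\mat y{-1-py}{Nz}{p^2y}\in\Gamma_0(N)$. As $f|\gamma$ is a series in
$q^{1/p}$, this term is a series in $q^p$. This proves (\ref{gauss}).

We have $\mathfrak g\notin p\cO$. Indeed, $\mathfrak g=-1$ if $\chi$ is trivial.
Otherwise $\mathfrak g$ and the Gauss sum of $\chi^{-1}$ are both divisible
by~$\pi$, and their product is $\pm p$.

Let $T\in\cH$ kill $H(V_r)$. Singular matrices map $I_r$ into $V_r$, so $T_p$ on
$H(I_r)$ factors through $H(V_r)$. Hence $TT_p$ kills $H(I_r)$. By
Lemma~\ref{neron}, $U_pTf\in p\Lambda$ for all $f\in\Lambda(\chi)$. Now
(\ref{gauss}) gives $a_1(Tf)\in\pi\cO$. So $a_1(Tf)=0$ for all $f\in S_k$, and $T$
is zero in $\TT(S_k)$.
\qed

\subsection*{Full level $p$}

Now let $C$ be the curve of full level~$p$, the compactification of
$\Gamma\backslash(\mathbb H\times G)$. It has $p-1$ geometric components, and
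$H^1(C(\CC),A)=H(A[G])$ for any ring~$A$. The commuting actions of $\cH'$ and of
$G$ (by right multiplication) come from correspondences over~$\QQ$. Put
$S=H^0(C_K,\Omega^1)$ and decompose its dual as
$$S^\vee=\bigoplus_\tau\tau\otimes_KN_\tau,$$
where $\tau$ runs through the irreducible representations of $G$ over~$K$. Put
$m(\tau)=\frac12\dim H(\tau)$, also for reducible~$\tau$. By Hodge theory
$\dim N_\tau=m(\tau)$, and $\cH'$ has the same image $\TT_\tau$ on $N_\tau$ and on
$H(\tau)$. This image is free over~$R$. As $N_\tau$ is defined over $R[1/p]$, the
algebra $\TT_\tau\otimes_RK$ acts faithfully on it.

The group $G$ permutes transitively the cusps above $\infty$, and also the
components of the special fibre. At these cusps $q^{1/p}$ is a parameter over $\cO$
(\cite{KM}, Chapters 10 and~13). So $f\in S$ lies in $\Lambda$ if and only if its
expansions $\sum a_nq^{n/p}\,d\log q^{1/p}$ at all of them are integral. Let
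$\xi\in S^\vee$ be the coefficient $a_1$ at the standard cusp. It is an eigenvector
of $u$ with a primitive $p$-th root of unity as eigenvalue. By the usual formula
for $T_n$, each coefficient $a_n$ with $p\nmid n$ at a cusp above $\infty$ has the
form $T_ng\xi$ with $g\in G$.

Call $\tau$ {\em generic} if it does not factor through the determinant. The
relevant eigenspace of $u$ in $\tau$ is then a line, by uniqueness of Whittaker
vectors. So the $\tau$-component of $\xi$ is a pure tensor $\lambda\otimes\xi_0$.

\begin{lem}\label{cyclic}
If $\tau$ is generic, $N_\tau$ is free over $\TT_\tau\otimes_RK$ with
basis~$\xi_0$. Otherwise $\TT_\tau$ is a quotient of $\TT_{\St\otimes\tau}$, and
its rank at each system $\fn$ is at most $m(\tau)_\fn$.
\end{lem}

\pf
If $f\in S$ is killed by all $T_ng\xi$, then all its translates have expansions in
integral powers of~$q$. So $f$ is fixed by all conjugates of~$U$, hence by
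$\SL_2(\FF_p)$. Thus for generic $\tau$ the faithful module $N_\tau$ is generated
by~$\xi_0$. In the other case we may twist so that $\tau=1$. Then $N_1$ is dual to
$S_2(\Gamma,K)$, which gives the bound on the rank. Finally $N_1\oplus N_\St$ is dual
to $S_2(\Gamma\cap\Gamma_0(p),K)$. The old forms give a direct summand $N_1^2$ of it,
so $N_1$ is a direct summand of~$N_\St$.
\qed

\begin{cor}\label{upper}
\begin{enumerate}[(a)]
\item For an $R[G]$-lattice $L$ and any $\fn$ we have
$t'(\Lbar)_\fn\le m(L\otimes K)_\fn$.
\item For every $r$ we have $t'(V_r)\le(p^2-1)\mu-(p-1)c/2$.
\item If $\fn$ is non-Eisenstein, then
$t'(V_r)_\fn\le\sum_{i=0}^{p-2}h(I_{r-2i}[i])_\fn$.
\end{enumerate}
\end{cor}

\pf
Part (a) follows from Proposition~\ref{surj}(b) and Lemma~\ref{cyclic}. Embed $V_r$
in a projective module with the same central character. Proposition~\ref{surj} and
Lemma~\ref{cyclic} give $t'(V_r)_\fn\le m(\Psi)_\fn$, where $\Psi$ is the sum of the
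generic representations with that central character. This is the Gelfand--Graev
representation, induced from a character of $\FF_p^*U$ which is non-trivial on~$U$.
We have $\dim\Psi=p^2-1$, $\dim\Psi^U=p-1$ and $\Psi^\Gamma=0$. So (\ref{parseq})
gives~(b). The reduction of the induced lattice is
$\bigoplus_{i=0}^{p-2}I_{r-2i}[i]$, which gives~(c).
\qed

\begin{thm}\label{cuspidal}
Let $L$ be an $R[G]$-lattice such that $\tau=L\otimes K$ is irreducible and cuspidal
and $\Lbar$ is not simple. Then $\TT'(H(\Lbar))=\TT_\tau/p\TT_\tau$. In particular,
$t'(\Lbar)_\fn=h(\Lbar)_\fn$ for every system~$\fn$, Eisenstein or not.
\end{thm}

\pf
By Proposition~\ref{surj}(b), $\TT'(H(\Lbar))$ is a quotient of
$\TT_\tau/p\TT_\tau$. Suppose that $T\in\cH'$ kills $H(\Lbar)$ and is non-zero in
$\TT_\tau/p\TT_\tau$.

Let $\Lambda_\tau$ be the intersection of $\Lambda$ with the summand of $S$ dual to
$\tau\otimes N_\tau$. As $\tau^U=0$, the forms in this summand have $a_n=0$ for
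$p\mid n$ at every cusp above $\infty$. So the dual lattice of $\Lambda_\tau$ is
generated by $\lambda\otimes\xi_0$ under $\cO$, $\cH'$ and~$G$. By
Lemma~\ref{cyclic} we obtain
\begin{equation}\label{tensor}
\Lambda_\tau^\vee\cong L_0\otimes_R\TT_\tau,\qquad L_0=\cO[G]\lambda\subset\tau.
\end{equation}

For $v\in L$ and $\ell\in L^\vee$ consider the maps of left $G$-modules
$$R[G]\to L,\ \ x\mapsto xv,\qquad L\to R[G],\ \ y\mapsto\sum_g\ell(g^{-1}y)g.$$
Their composite is right multiplication by $\phi=\sum_g\ell(g^{-1}v)g$. So the
action of $\phi$ on $H^1(C(\CC),\FF)$ factors through $H(\Lbar)$, and $T\phi$ acts
as zero. By Lemma~\ref{neron}, $T\phi/p$ preserves $\Lambda$, hence
$\Lambda_\tau^\vee$. By Schur orthogonality $\phi$ acts on $\tau$ as
$y\mapsto\frac{|G|}{p-1}\ell(y)v$, and $|G|/(p-1)$ is $p$ times a unit. Varying $v$
and~$\ell$, we find that $\psi\otimes T$ preserves the lattice (\ref{tensor}) for
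every $\psi\in\End_R(L)$.

As $T$ is part of an $R$-basis of $\TT_\tau$, it follows that $\End_R(L)$
preserves~$L_0$. After scaling $\lambda$ we thus have $L_0=L\otimes_R\cO$. The
reduction of $\lambda$ modulo $\pi$ is then a $U$-invariant vector
generating~$\Lbar$. But $L$ is free of rank one over
$R[u]/(1+u+\dots+u^{p-1})\cong\cO$, so $\Lbar^U$ is a line. Every non-zero submodule
of $\Lbar$ contains this line. Hence $\Lbar$ is simple, a contradiction.

Finally $\tau^U=0$ and (\ref{parseq}) give $m(\tau)_\fn=h(\Lbar)_\fn$, which proves
the last statement.
\qed

\section{Hecke algebras}

In this section we derive lower and upper bounds for the Hecke algebra of $H(V_r)$.
Together they prove the principal result, Theorem~\ref{main}.

\subsection*{Lower bounds}

The first statement follows from the case of small weight by the usual argument of
Hida theory.

\begin{cor}\label{ordinary}
For every $k\ge2$ the module $H(V_r)$ is faithful at all ordinary maximal ideals of
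$\TT(S_k)$.
\end{cor}

\pf
By Proposition~\ref{small} we may assume $r\ge p$. Let $r\equiv a\pmod{p-1}$ with
$1\le a\le p-1$. Singular matrices kill the kernels and cokernels of
$V_r\to I_a\leftarrow V_a$. So $H(V_r)$ and $H(V_a)$ have the same ordinary part.
From $(T_pf)(q^p)=f-\theta^{p-1}f$ we get $p\,w(T_pf)\le w(f)+p^2-1$. Hence ordinary
forms have filtration at most $p+1$, and $S_k$ and $S_{a+2}$ have the same ordinary
part. Now apply Proposition~\ref{small} in weight $a+2$.
\qed

\begin{prop}\label{lowerps}
Let $\fn$ be non-Eisenstein and suppose that no $\fn[b]$ occurs in~$S_1$.
\begin{enumerate}[(a)]
\itemsep=0pt
\item $t'(\sigma)_\fn=h(\sigma)_\fn$ for every simple module~$\sigma$.
\item $t(I_a)_\fn\ge h(I_a)_\fn$ for $1\le a\le p-1$.
\item $t'(I_a[b])_\fn\ge h(I_a[b])_\fn$ for $1\le a\le p-2$ and all~$b$.
\end{enumerate}
\end{prop}

\pf
By (\ref{anaemic}), $\TT'(S_k)$ and $\TT(S_k)$ agree at all twists of $\fn$ if
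$k<2p$. So (a) follows from Proposition~\ref{small} by twisting. By (\ref{tp}) and
Proposition~\ref{image}(a) we have
\begin{equation}\label{tI}
t(I_a)_\fn\ge t(V_a)_\fn+t'(V'_a)_\fn
\end{equation}
for any non-Eisenstein~$\fn$. This gives~(b). In (c) we may assume $b=0$. The module
$I_a$ is a quotient of $V_{a+p-1}$, whose weight is less than~$2p$. So
$t'(I_a)_\fn=t(I_a)_\fn$.
\qed

\begin{prop}\label{lowercusp}
Let $2\le a\le p-1$ and $r=a+j(p-1)$ with $1\le j<a$. Put $V=V_r/Z_r$. Singular
matrices kill~$V$, and $t'(V)_\fn=h(V)_\fn$ for every system $\fn$ of type
$\ft=\{1,a\}$.
\end{prop}

\pf
We have $s(r)=a$. By Lemma~\ref{powers}, $V$ has all constituents of $V_r$ except
the lower one of~$Q_0$. Singular matrices map $V_r$ into~$Z_r$. By (\ref{labels}),
members of $\cW_\ft$ can occur only as lower constituents for $i\equiv1,a$ and as
upper constituents for $i\equiv0,a-1$. As $r<pa$, those in $V$ are just $V'_a$ and
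$V_{a-2}[1]$, each once.

Apply Proposition~\ref{pieces} with $\cW=\cW_\ft$. If $eV$ were decomposable, its
summand $eV'_a$ would generate a submodule of $V$ having $V'_a$ but not $V_{a-2}[1]$
as a constituent. Its inverse image in $V_r$ would contradict
Lemma~\ref{nonsplit}(a). So $eV\cong e\Lbar$ for a lattice $L$ in the cuspidal
representation with these two constituents. Theorem~\ref{cuspidal} now applies.
\qed

\subsection*{Upper bounds}

For a non-Eisenstein system let $\cW(\fn)$ be the set of simple modules $\sigma$
with $H(\sigma)_\fn\ne0$.

\begin{prop}\label{strict}
Let $V$ be a $G$-module.
\begin{enumerate}[(a)]
\item Let $\fn$ be non-Eisenstein, and let $e$ be the idempotent of
Proposition~\ref{pieces} for $\cW(\fn)$. If $t'(V)_\fn\ge h(V)_\fn$, then $eV$ is
uniserial of length at most~$3$.
\item Let $\Sigma$ be the set of all systems of a type $\ft$ of niveau one. If a
constituent of $V$ of dimension $p-1$ or $p$ lies in $\cW_\ft$, then
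$t'(V)_\Sigma<h(V)_\Sigma$.
\end{enumerate}
\end{prop}

\pf
Let $Y$ be one of the modules $Y_\nu$ of Proposition~\ref{pieces}. In case~(1) we
have $t'(Y)\le\frac12\dim H(Y)$ at each system. This follows from
Corollaries~\ref{module} and~\ref{upper}(a), because $H$ commutes with reduction for
$V_n(R)$ with $n\le p-1$ and for direct summands of $R[G]$. In case~(2) we have
$t'(Y)\le h(Y)$ at each system by Corollary~\ref{upper}(a), because the
representation in characteristic zero has no $\Gamma$-invariants.

(a) Here $t'(Y_\nu)_\fn\le h(Y_\nu)_\fn$ in both cases. The local algebra
$\TT'(H(V))_\fn$ embeds in the product of the non-zero algebras
$\TT'(H(Y_\nu))_\fn$. If there are two or more factors, it is a proper subalgebra,
and $t'(V)_\fn<h(V)_\fn$.

(b) Take $\cW=\cW_\ft$. In case~(1), $H^1_\partial(Y)$ maps onto
$H^1_\partial(\sigma)$. The latter has dimension~$c$, and all its systems lie
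in~$\Sigma$. Moreover $Y^\Gamma$ and $Y_\Gamma$ have dimension at most one. So
(\ref{parseq}) gives $2h(Y)_\Sigma\ge\dim H(Y)_\Sigma+c-2$, whence
$t'(Y)_\Sigma<h(Y)_\Sigma$. In case~(2) the representation is cuspidal, so both
constituents have dimension less than $p-1$. Hence some $Y_\nu$ falls under
case~(1), and we conclude by summing over~$\nu$.
\qed

\subsection*{The weights in which the action is faithful}

\begin{thm}\label{main}
Let $p$ be a prime, $N\ge5$ prime to~$p$, and $k\ge2$. The space
$\Hpar^1(\Gamma_1(N),\FF_p[X,Y]_{k-2})$ is a faithful module for the Hecke algebra
of $S_k(\Gamma_1(N),\FF_p)$ if and only if $k-2=n_0+n_1p$ with integers
$0\le n_1\le n_0\le p-1-n_1$.
\end{thm}

\pf
By Proposition~\ref{small} we may assume $r\ge p$. Write $r=a+j(p-1)$ with
$1\le a\le p-1$. The condition is equivalent to $2j\le a$, with $n_1=j$ and
$n_0=a-j$.
\smallskip

{\em Sufficiency.} Let $2j\le a$. The layers of $V_r$ are $Q_i=I_{a-2i}[i]$ for
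$0\le i<j$, and $Q_j=V_{a-2j}[j]$. By Corollaries~\ref{module} and~\ref{ordinary}
and by (\ref{euler}), we must show $t(V_r)_\fm\ge h(V_r)_\fm$ for each system~$\fn$.

Suppose that $\fn$ has niveau two. Then it satisfies the assumptions of
Proposition~\ref{lowerps}, and $\fm$ is the only ideal above $\fn$ that occurs. Two
layers $Q_i$ and $Q_{i'}$ belong to the same type of niveau two only if $i\equiv i'$
or $i+i'\equiv a$ modulo $p-1$. This is impossible for $0\le i<i'\le j$. So
$H(V_r)_\fn=H(Q_i)_\fn$ for a single~$i$. Proposition~\ref{lowerps} gives the
inequality: use (b) if $i=0$, (c) if $0<i<j$, and (a) if $i=j$.

Suppose that $\fn$ has niveau one. Then $h(V_a)_\fm=0$ by Fontaine's theorem. The
remaining constituents of $V_r$ form $j$ pairs. For $1\le i\le j$, the $i$-th pair
consists of the upper constituent of $Q_{i-1}$ and the lower one of~$Q_i$, and it
belongs to the type $\{i,a+1-i\}$. These types are distinct, since
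$0<a+1-i-i'<p-1$ for $i\ne i'$. If $\fn$ has none of these types, then
$h(V_r)_\fm=0$. Otherwise only one pair contributes, say the $i$-th. We have
$$r_{i-1}=a'+j'(p-1),\qquad a'=a-2i+2,\qquad 1\le j'=j-i+1\le a'/2,$$
and $\fn[1-i]$ has type $\{1,a'\}$. The $M$-module
$V=(V_{r_{i-1}}/Z_{r_{i-1}})[i-1]$ is a subquotient of $V_r$ containing the $i$-th
pair. Propositions~\ref{surj}(a) and~\ref{lowercusp} give
$$t(V_r)_\fm\ge t'(V)_\fn=h(V)_\fn=h(V_r)_\fm.$$

{\em Necessity.} Let $2j>a$. It suffices to show $t'(V_r)<t'(S_k)$, either globally
or on some set of systems.

First let $k\ge p^2+1$. Choose $k_0\equiv k\pmod{p-1}$ with $2\le k_0\le p$, and put
$k_1=k_0+p^2-1\le k$. Then $k_1'=k_0$. By (\ref{anaemic}),
$$t'(S_k)\ge t'(S_{k_1})=\dim S_{k_1}-\dim S_{k_0}\ge(p^2-1)\mu-1.$$
As $c\ge4$, this exceeds the bound of Corollary~\ref{upper}(b).

Next let $k\le p^2$ and $(p,k)\ne(2,4),(3,8)$. Then $p$ is odd, and $a=1$ if $p=3$.
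Put $b=\lceil a/2\rceil$, and let $\Sigma$ be the set of systems of type
$\ft=\{b,a+1-b\}$. Neither exponent is zero modulo $p-1$. As $k'\le p$, no member of
$\Sigma$ occurs in $S_{k'}$. So (\ref{anaemic}) and the version of (\ref{euler}) for
systems give $t'(S_k)_\Sigma=h(V_r)_\Sigma$. If $a$ is odd, then $j\ge b$, so
$r_{b-1}\ge p$, and the upper constituent of $Q_{b-1}$ is $V_{p-2}[b]$. If $a$ is
even, then $j\ge b+1$, so $r_b\ge p-1$, and the lower constituent of $Q_b$ is
$V_{p-1}[b]$. In both cases this constituent lies in $\cW_\ft$.
Proposition~\ref{strict}(b) gives $t'(V_r)_\Sigma<h(V_r)_\Sigma$.

In the two remaining cases $r=p^2-p$ and $k'=2$, so $t'(S_k)=(p^2-p)\mu-1$. As a
$G$-module, $V_r$ is the direct sum of $V_0$ and the $p-1$ Steinberg modules. By
Proposition~\ref{surj}(b) and Lemma~\ref{cyclic},
$t'(V_r)\le(p-1)\,m(\St)=(p-1)(p\mu-c/2)$, which is smaller.
\qed

\section{Application to non-Eisenstein maximal ideals}

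In this section $p$ is odd and $\fn$ is non-Eisenstein. Following \cite{S}, but with
our own ranges for the exponents, we distinguish four shapes of $\rho=\rho_\fn$ on
the inertia group at~$p$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item $\omega_2^{\alpha+p\beta}\oplus\omega_2^{\beta+p\alpha}$ with
$0\le\alpha<\beta\le p-1$.
\item $\omega^\alpha\oplus\omega^\beta$ with $1\le\alpha\le\beta\le p-1$.
\item $\mat{\omega^\beta}*0{\omega^\alpha}$ with $1\le\alpha,\beta\le p-1$, wildly
ramified but not tr\`es ramifi\'ee.
\item $\mat{\omega^{\alpha+1}}*0{\omega^\alpha}$ with $1\le\alpha\le p-1$, tr\`es
ramifi\'ee. Here we put $\beta=\alpha+1$.
\end{enumerate}
If $\fn$ occurs in weight~$k$, then $k-1\equiv\alpha+\beta\pmod{p-1}$. We consider
only such weights.

\begin{thm}\label{local}
Let $p$ be odd, and let $\fm$ be a non-ordinary maximal ideal of $\TT(S_k)$ with
irreducible Galois representation~$\rho$. Then $H(V_{k-2})_\fm$ is a faithful
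$\TT(S_k)_\fm$-module if and only if $k\le\kappa(\rho)$, where
$$\kappa(\rho)=\begin{cases}
p^2+1&\text{in case (i) with }\alpha=0,\\
p\beta+\alpha+1&\text{in case (i) with }\alpha>0,\\
p\beta+\alpha&\text{in case (ii)},\\
p\beta+\alpha+1&\text{in case (iii) with }\alpha<\beta,\\
p^2+1+(\beta-1)(p+1)&\text{in case (iii) with }\alpha\ge\beta\text{, and in case (iv).}
\end{cases}$$
\end{thm}

We need the weight part of Serre's conjecture in the following form.

\begin{lem}\label{weights}
Let $\ft$ be the type of~$\fn$. In cases (i) and (ii), $\cW(\fn)=\cW_\ft$. In
case~(iii), $\cW(\fn)$ consists of the modules with label $(\alpha,\beta)$. In
case~(iv), $\cW(\fn)=\{V_{p-1}[\alpha]\}$. A twist of $\fn$ occurs in $S_1$ exactly in
case~(ii) with $\alpha=\beta$, and that twist is $\fn[-\alpha]$.
\end{lem}

\pf
The set $\cW(\fn)$ is not empty. It contains $V_n[b]$ if and only if $\fn[-b]$ occurs
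in $S_{n+2}$. Besides the theorems of Deligne and Fontaine we use two results.
\begin{itemize}
\itemsep=0pt
\item An eigenform in $S_{p+1}$ with irreducible representation comes from $S_2$ if
and only if the representation is finite at~$p$, that is, not tr\`es ramifi\'ee
(Mazur; \cite{E1}, Theorem~2.8 and Section~8).
\item Let $f\in S_k$ be an ordinary eigenform with $2\le k\le p$. Its representation
is tame at $p$ if and only if there is an eigenform $g$ of level $N$ and weight
$p+1-k$ with $\theta^kg=\theta f$ (\cite{Gr}, Theorem~13.10, and \cite{CV}).
\end{itemize}
Together with $S_2\subseteq S_{p+1}$ they give all statements in niveau one.

In case~(i), suppose that $V_a[b]\in\cW(\fn)$ with $1\le a\le p-1$, but
$V'_a[b]\notin\cW(\fn)$. Then by Proposition~\ref{image}(a), $T_p$ is bijective on
$H(V_a)_{\fn[-b]}$, against Deligne's theorem. Finally, $V_0[b]\in\cW(\fn)$ implies
$V_{p-1}[b]\in\cW(\fn)$.
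\qed

\noindent{\bf Proof of Theorem~\ref{local}.}
By Corollary~\ref{ordinary}, faithfulness at $\fm$ and at $\fn$ are equivalent. As
$\kappa(\rho)\ge p+1$, we may assume $r\ge p$. Let $r\equiv a\pmod{p-1}$ with
$1\le a\le p-1$. We omit the subscript $\fn$ from $t$, $t'$ and~$h$.

In Steps 1 to 4 we assume $V'_a\in\cW(\fn)$. By Lemma~\ref{weights} this means case~(i)
with $\alpha=0$, case~(ii) with $\alpha=1$, or case~(iii) with $\beta=1$. Step~5 treats
the other cases.
\smallskip

{\em Step 1: faithfulness fails for $r\ge p^2$.} The least such $r$ is
$r^*=p^2-1+a$. Its digit sum is~$a$, whereas that of $r^*-(p-1)$ is $a+p-1$. By
Proposition~\ref{image}(b), the ideals generated by $T_p$ in the Hecke algebras of
$H(V_{r^*})_\fn$ and $H(V_{r^*-p+1})_\fn$ have dimensions $t(V_a)$ and $t(I_a)$. The
second is larger by (\ref{tI}). Both algebras are quotients of $\TT(S_{r^*+2})_\fn$,
so the first is a proper quotient.

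If $r>r^*$, then $k\ge k_1:=p^2+p+a$, and $k_1'=a+2$. The module $V_{k_1-2}$ has the
layers $I_{a-2i}[i]$ for $0\le i\le p-1$. By (\ref{anaemic}) and
Corollary~\ref{upper}(c),
$$t'(S_k)\ge h(V_{k_1-2})-h(V_a)\ge\sum_{i=0}^{p-2}h(I_{a-2i}[i])+h(V'_a)>t'(V_r).$$

In Steps 2 to 4 we may therefore assume $r<p^2$.
\smallskip

{\em Step 2: cases (i) and (iii).} We must prove faithfulness. Here
$\cW(\fn)\subseteq\{V_a,V'_a\}$. By (\ref{labels}), only the layers $Q_0$ and $Q_a$ can
contribute. If $r<a(p+1)$, then $H(V_r)_\fn=H(I_a)_\fn$, and
Proposition~\ref{lowerps}(b) applies. Otherwise $s(r)\ge p$, since a number below $p^2$
with digit sum $a$ is at most~$ap$. The layer $Q_a$ is simple, or it is
$I_{p-1-a}[a]$ with $a\le p-2$. By (\ref{tp}) and Propositions~\ref{image}(b)
and~\ref{lowerps},
$$t(V_r)\ge t(I_a)+t'(Q_a)\ge h(I_a)+h(Q_a)=h(V_r).$$

{\em Step 3: case (ii) with $\alpha=1<\beta=a$.} We must show that faithfulness is
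equivalent to $r<pa$. If $r<pa$, Proposition~\ref{lowercusp} gives
$t(V_r)_\fm\ge h(V_r/Z_r)=h(V_r)_\fm$, as required. So let $r\ge pa$.

If $a<p-1$, then $V_a\notin\cW(\fn)$, so $H(V_r)_\fn$ has no ordinary part, and we put
$V=V_r$. If $a=p-1$, let $V\subset V_r$ be the inverse image of the constants
in~$I_{p-1}$. Then $V_r\cong V\oplus V_{p-1}$ as $G$-modules, and the ordinary part of
$H(V_r)_\fn$ is isomorphic to $H(V_{p-1})_\fn$. In both cases
$H(V_r)_\fm\cong H(V)_\fn$ as $\cH'$-modules, by the Krull--Schmidt theorem.

If $f=g(q^p)$ lies in $(S_k)_\fm$, then $g=T_pf$ is non-ordinary of weight at most~$p$.
Since $\fn$ has niveau one, $g=0$. Thus $\theta$ is injective on $(S_k)_\fm$, and
$\cH'$ maps onto $\TT(S_k)_\fm$. Faithfulness would therefore give $t'(V)=h(V)$. By
Proposition~\ref{strict}(a), $eV$ would be uniserial of length at most~$3$.

If $r=pa$, Lemma~\ref{nonsplit}(b) shows that $eV$ has a quotient which is a sum of two
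non-zero modules. If $r>pa$, then $r\ge a(p+1)$, and $V$ has four constituents in
$\cW(\fn)$: the upper ones of $Q_0$ and $Q_{a-1}$, and the lower ones of $Q_1$
and~$Q_a$. Either way we have a contradiction.
\smallskip

{\em Step 4: case (ii) with $\alpha=\beta=a=1$.} We must show that faithfulness fails.
We have $H(I_1)_\fm=H(V'_1)_\fn$ with $V'_1=V_{p-2}[1]$. Proposition~\ref{small},
Lemma~\ref{weights} and (\ref{anaemic}) give
\begin{equation}\label{defect}
t(I_1)_\fm=h(V'_1)-\dim(S_1)_{\fn[-1]}<h(V'_1).
\end{equation}
As $V_p=I_1$, this settles $r=p$. If $2p-1\le r<p^2$, then $s(r)\ge p$. So
$T_p\TT(H(V_r))_\fm$ has dimension less than $h(V'_1)$, by
Proposition~\ref{image}(b) and (\ref{defect}).

On the other hand, a form killed by $T_p$ satisfies $f=\theta^{p-1}f$. It cannot have
filtration $2p+1$, for then each of the $p-1$ applications of $\theta$ would raise the
filtration. So the kernel of $T_p$ on $S_{2p+1}$ lies in $S_{p+2}$. Hence
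$$\dim T_p\TT(S_k)_\fm=\dim T_p(S_k)_\fm\ge h(V_{2p-1})_\fm-h(V_p)_\fm=h(V'_1),$$
and the module is not faithful.
\smallskip

{\em Step 5: $V'_a\notin\cW(\fn)$.} By Proposition~\ref{image}(a), $T_p$ is bijective on
$H(Q_0)_\fn$. So $H(V_r)_\fm=H(V_r^{(1)})_\fn$, and $T_p$ kills this module.

In case~(iv) it is a direct sum of copies of $H(V_{p-1}[\alpha])_\fn$, one for each
$i\ge1$ with $i\equiv\alpha\pmod{p-1}$ and $r_i>0$. By Proposition~\ref{lowerps}(a) it
is faithful exactly when there is at most one copy. This means
$r\le(\alpha+p-1)(p+1)$, as claimed.

In the other cases (\ref{labels}) shows that $H(V_r)_\fm=H(V_r^{(i)})_\fn$ for the
index $i\ge1$ given below. Put $k_i=k-i(p+1)$. We may assume $k_i\ge2$, as otherwise
the module is zero and $k\le\kappa(\rho)$. Faithfulness at $\fm$ is equivalent to
$t'(V_{r_i})_{\fn[-i]}=\dim(S_{k_i})_{\fn[-i]}$. By Corollary~\ref{module} and
(\ref{anaemic}) this amounts to two conditions:
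\begin{enumerate}[(A)]
\itemsep=0pt
\item faithfulness holds at $\fn[-i]$ in weight $k_i$;
\item $\fn[-i]$ does not occur in weight $k_i'$.
\end{enumerate}

In case~(ii) with $\alpha\ge2$ take $i=\alpha-1$. The system $\fn[-i]$ falls under
case~(ii) with exponents $(1,\beta-\alpha+1)$. By Steps 1, 3 and~4, (A) means
$k_i\le p(\beta-\alpha+1)+1$, that is $k\le p\beta+\alpha$.

In case~(iii) with $\alpha\ge\beta\ge2$ take $i=\beta-1$. The exponents of $\fn[-i]$ are
$(\alpha-\beta+1,1)$. By Steps 1 and~2, (A) means $k_i\le p^2+1$.

In these two cases $\fn[-i]$ does not occur in any weight up to $p+1$, by
Lemma~\ref{weights}. So (B) follows from~(A), and the theorem holds.

There remain case~(i) with $\alpha>0$ and case~(iii) with $\alpha<\beta$. Take
$i=\alpha$. The exponents of $\fn[-i]$ are $(0,\beta-\alpha)$ and
$(p-1,\beta-\alpha)$ respectively. By what has been proved, (A) holds whenever
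$k_i\le p^2+1$. The least weight in which $\fn[-i]$ occurs is $\beta-\alpha+1$. So (B)
means $k_i<p(\beta-\alpha+1)$, and this implies~(A). As
$k_i\equiv\beta-\alpha+1\pmod{p-1}$, the condition is $k_i\le p(\beta-\alpha)+1$, that
is $k\le p\beta+\alpha+1$.
\qed

\section{Application to weight one modular forms}

The first weight excluded by Theorem~\ref{main} is $p+2$. Away from Eisenstein systems,
the failure in that weight counts Katz forms of weight one.

\begin{cor}
Let $p$ be odd and $\fn$ a non-Eisenstein system. The annihilator of $H(V_p)_{\fn[1]}$
in $\TT(S_{p+2})_{\fn[1]}$ has the same dimension as $(S_1)_\fn$.
\end{cor}

\pf
If $(S_1)_\fn\ne0$, then $\fn[1]$ has type $\{1,1\}$ and is not ordinary in any weight.
The claim is then (\ref{defect}) for $\fn[1]$. Suppose $(S_1)_\fn=0$. By
Proposition~\ref{small} and (\ref{anaemic}), $t'(V'_1)_{\fn[1]}=h(V'_1)_{\fn[1]}$. As
$V_p=I_1$, inequality (\ref{tI}) shows that $H(V_p)_{\fn[1]}$ is faithful.
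\qed

\end{document}
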